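\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{On the degree principle for finite reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W\subset O(V)$ be an irreducible finite reflection group, with basic invariants $f_1,\dots,f_n$ ordered by degree. In a closed chamber, every connected component of a level set of $(f_1,\dots,f_k)$ is contractible and meets a face of dimension at most $k$. This proves a conjecture of Friedl, Riener and Sanyal, which was open for $H_4$, $E_6$, $E_7$ and $E_8$.
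\end{abstract}

\maketitle

\section{Introduction}

Given $n$ real numbers and an integer $1\le k\le n$, one can find $n$ real numbers which have the same first $k$ power sums and take at most $k$ distinct values. This is Timofte's degree principle \cite{Ti,Ri}. It also follows from the work of Arnold, Givental and Kostov \cite{Ar,Gi,Ko}, who showed that the nonempty level sets of these power sums in the cone $x_1\le\cdots\le x_n$ are contractible.

Both statements make sense for other groups. Let $W$ be a finite reflection group acting irreducibly on a Euclidean space $V$ of dimension $n$, and let $C$ be a closed chamber. Let $f_1,\dots,f_n$ be basic invariants of degrees $d_1\le\cdots\le d_n$, with $f_1(v)=\|v\|^2$, and put $\pi_k=(f_1,\dots,f_k)$. For $a\in V$, write $W_a$ for the stabilizer of $a$, $X_a$ for the intersection of the mirrors through $a$, and $m(a)=\dim X_a$. The points with at most $k$ distinct coordinates are replaced by
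\[
\cH_k=\{a\in V: m(a)\le k\}.
\]
Friedl, Riener and Sanyal conjectured that every nonempty real variety defined by polynomials in $f_1,\dots,f_k$ meets $\cH_k$ \cite[Conjecture 1]{FRS}. They proved this for the infinite families, for $H_3$ and $F_4$, and for all $W$ when $k=n-1$; a related result for $\cH_{n-1}$ is due to Acevedo and Velasco \cite{AV}. For the remaining groups they obtained weaker bounds and, for $H_4$, numerical evidence. They also showed that $\cH_k$ cannot be replaced by $\cH_{k-1}$. We prove:

\begin{thm}\label{thm:main}
For $1\le k\le n$ and $y\in\RR^k$, every connected component of $C\cap\pi_k^{-1}(y)$ is contractible and meets $\cH_k$.
\end{thm}

\begin{cor}\label{cor:main}
Let $B\subset\RR^k$ and $Y=\pi_k^{-1}(B)$. Every connected component of $Y$ meets $\cH_k$. If $B$ is closed and semialgebraic, then $H^i(Y/W,\ZZ)=0$ for $i\ge k$.
\end{cor}

The first assertion of the corollary contains the conjecture. The second is the analogue, for all $W$, of the vanishing theorem of Basu and Riener for symmetric groups \cite{BR}.

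\begin{rem}
The level sets need not be connected. In type $D_5$, take $f_1=\sum x_i^2$ and $f_2=\sum x_i^4$: the set $C\cap\pi_2^{-1}(5,5)$ consists of the two points $(1,1,1,1,\pm1)$. Moreover, the proofs in type $A$ rest on the independence of $df_1,\dots,df_j$ outside $\cH_{j-1}$. This property was stated for all reflection groups in \cite{Gi,Ba}, but it fails in type $D_5$ for $j=2$ at the point $(1,1,1,1,0)$, as observed in \cite[Example 1]{FRS}.
\end{rem}

It turns out that independence outside $\cH_j$ is enough, provided that it survives small perturbations. Let $\cF$ be the real vector space spanned by $f_1,\dots,f_n$, and let $\Sigma$ be the unit sphere of $V$. For $j\le n-1$, let $Z_j\subset\cF$ be the closure of the cone
\[
\{g\in\cF : dg(a)=0\text{ for some }a\in\Sigma\setminus\cH_j\}.
\]
Here $dg(a)$ is the differential of $g$ as a function on $V$. We call a linearly independent sequence $(g_1,\dots,g_k)$ in $\cF$ \emph{admissible} if $g_1=f_1$ and
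\[
\langle g_1,\dots,g_j\rangle\cap Z_j=\{0\}\quad\text{for}\quad 2\le j\le k,
\]
where the brackets denote the linear span. Since the $Z_j$ are closed cones, this is an open condition on $(g_2,\dots,g_k)$.

\begin{prop}\label{prop:adm}
Let $2\le k\le n-1$. The basic invariants can be chosen, without changing the algebra $\RR[f_1,\dots,f_k]$, so that $\langle f_1,\dots,f_k\rangle$ has a basis which is a limit of admissible sequences.
\end{prop}

Theorem \ref{thm:main} only depends on the algebra $\RR[f_1,\dots,f_k]$, which is independent of all choices when $d_k<d_{k+1}$. The theorem is clear for $k=1$ and $k=n$, where the nonempty level sets in $C$ are spherical simplices or points. We therefore assume $2\le k\le n-1$, and in particular $n\ge3$. Sections \ref{sec:reg} and \ref{sec:all} deduce the theorem and its corollary from Proposition \ref{prop:adm}, without using the classification. The proposition is then checked case by case, as indicated in the following table.

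\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$W$ & Degrees & Section\\
\hline\hline
$A_n$ & $2,3,\dots,n+1$ & \ref{sec:classical}\\ \hline
$B_n$ & $2,4,\dots,2n$ & \ref{sec:classical}\\ \hline
$D_n$ & $2,4,\dots,2n-2$ and $n$ & \ref{sec:classical}\\ \hline
$H_3$ & $2,6,10$ & \ref{sec:small}\\ \hline
$F_4$ & $2,6,8,12$ & \ref{sec:small}\\ \hline
$H_4$ & $2,12,20,30$ & \ref{sec:small}\\ \hline
$E_6$ & $2,5,6,8,9,12$ & \ref{sec:E}\\ \hline
$E_7$ & $2,6,8,10,12,14,18$ & \ref{sec:E}\\ \hline
$E_8$ & $2,8,12,14,18,20,24,30$ & \ref{sec:E}\\ \hline
\end{tabular}
\end{center}

\medskip

This article is related to an idea of Cornut \cite{Co}: the generators of the $W_a$-invariants can be recovered from the translates $v\mapsto f(a+v)$ of the $W$-invariants. He proves a global statement of this kind for minuscule $a$. We use a first order analogue, which is classical and holds for every $a$. The linear generators then locate the critical points of an invariant, and the quadratic generators control its Hessian across the mirrors. The induction by equivariant Morse theory goes back to Givental \cite{Gi}, in whose situation only $0$-cells occur. What we add is that $1$-cells do no harm, that Proposition \ref{prop:adm} excludes all higher cells, and that a singular level set is homotopically dominated by a regular one.

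\section{Regular level sets}\label{sec:reg}

References: \cite[Chap. V, \S\S 3, 5]{Bo} for reflection groups, and \cite[\S 3]{Mi}, \cite[\S 4]{Wa} for Morse theory. Roots are viewed as linear forms on $V$, and the positive roots are those which are nonnegative on $C$. Faces of $C$ are closed, and $\sigma^\circ$ is the relative interior of a face $\sigma$.

\subsection{~}\label{ss:translate}

Fix $a\in V$ and put $(\tau(a)g)(v)=g(a+v)$. The stabilizer $W_a$ is generated by the reflections that it contains. Hence
\[
V=X_a\perp V_1\perp\cdots\perp V_s,
\]
and $W_a$ is a product of irreducible reflection groups acting on the $V_i$. Its invariants are freely generated by homogeneous polynomials $u_1,\dots,u_n$: linear coordinates on $X_a$, and basic invariants on each $V_i$. We may take for the generators of degree $2$ the squared norms $q_1,\dots,q_s$ of the projections to $V_1,\dots,V_s$.

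The translate of a $W$-invariant is $W_a$-invariant, so $\tau(a)f_i=\Theta_i(u_1,\dots,u_n)$ for some polynomials $\Theta_i$. The Jacobian of the basic invariants of a reflection group is a nonzero multiple of the product of its positive roots. Applying this to $W$ and to $W_a$, we find by the chain rule that
\[
\det\left(\frac{\partial\Theta_i}{\partial u_j}\right)(u(v))=\gamma\prod_{\alpha>0,\ \alpha(a)\ne0}\alpha(a+v)\quad\text{with}\quad\gamma\ne0.
\]
This does not vanish at $v=0$. The map which sends $g\in\cF$ to the coefficients of $u_1,\dots,u_n$ in $\tau(a)g$ is therefore an isomorphism $\cF\to\RR^n$. Looking at the generators of degrees $1$ and $2$, we obtain two facts, the first of which is due to Steinberg \cite{St}.
\begin{enumerate}
\item[(a)] The map $g\mapsto\nabla g(a)$ sends $\cF$ onto $X_a$. Its kernel $K_a$ has dimension $n-m(a)$.
\item[(b)] The part of degree $2$ of $\tau(a)g$ is the sum of a quadratic form on $X_a$ and of $\sum\lambda_i(g)q_i$. Each of the linear forms $\lambda_i$ is nonzero on $K_a$.
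\end{enumerate}

\subsection{~}\label{ss:regular}

Let $g_1=f_1,g_2,\dots,g_j$ be elements of $\cF$, and consider a level set
\[
N=\{g_1=1,\ g_2=y_2,\ \dots,\ g_j=y_j\}\subset\Sigma.
\]
Suppose that $N$ is \emph{regular}, meaning that the $\nabla g_i$ are independent at each of its points. It is then a compact $W$-stable manifold, possibly empty. For $a\in N$, these gradients lie in $X_a$ by (a), so that
\begin{equation}\label{eq:tangent}
T_aN=(T_aN\cap X_a)\perp V_1\perp\cdots\perp V_s,\qquad\dim(T_aN\cap X_a)=m(a)-j.
\end{equation}
For the same reason, if $\sigma$ is a face of $C$, then $N\cap\sigma^\circ$ is either empty or a manifold of dimension $\dim\sigma-j$.

\subsection{~}\label{ss:generic}

We claim that $g|_N$ is a Morse function for almost every $g\in\cF$. It suffices to treat the critical points which lie in a given $\sigma^\circ$. There, $X_a$ and the $V_i$ do not depend on $a$; put $m=\dim\sigma$. By (a), a point $a\in N\cap\sigma^\circ$ is critical for $g|_N$ if and only if it is critical for $g|_{N\cap\sigma^\circ}$, and this means that
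\[
g=g'+g''\quad\text{with}\quad g'\in K_a\quad\text{and}\quad g''\in\langle g_1,\dots,g_j\rangle.
\]
This decomposition is unique, and $g''$ is constant on $N$. By (b), the Hessian of $g|_N$ at $a$ is nondegenerate if and only if that of $g|_{N\cap\sigma^\circ}$ is nondegenerate and all the $\lambda_i(g')$ are nonzero.

By (a), the differentials of the elements of $\cF$ span each cotangent space of $N\cap\sigma^\circ$. Parametric transversality then shows that $g|_{N\cap\sigma^\circ}$ is a Morse function for almost every $g$. Next, the pairs $(a,g)$ as above form a vector bundle over $N\cap\sigma^\circ$, whose total space has dimension $(m-j)+(n-m)+j=n$. By (b), the equation $\lambda_i(g')=0$ defines a subbundle whose total space has dimension $n-1$. Its image in $\cF$ has measure zero, which proves the claim.

\subsection{~}\label{ss:chart}

Fix a face $\sigma$ of $C$ and put $M=N\cap\sigma$. Let $g\in\cF$ be a Morse function on $N$, and let $a$ be a critical point. The equivariant Morse lemma gives a $W_a$-equivariant chart $\varphi$ from a neighbourhood of $0$ in $T_aN$ to $N$, tangent to the identity, in which $g-g(a)$ is a quadratic form. Write $T_aN=T^-\oplus T^+$, where $T^-$ and $T^+$ are the sums of the negative and positive eigenspaces of this form. By (b), each $V_i$ lies in $T^-$ or in $T^+$.

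Let $\alpha$ be a root with $\alpha(a)=0$. As $\varphi$ commutes with the corresponding reflection, $\alpha\circ\varphi$ and $\alpha$ have the same zeros. As $\varphi$ is tangent to the identity, they have the same sign near $0$. If $a\in\sigma$, the chart therefore identifies $M$, near $a$, with a cone
\[
\Gamma=(T_aN\cap X_a)\times\Gamma_1\times\cdots\times\Gamma_s,
\]
where $\Gamma_i$ is a face of a chamber in $V_i$. In particular $\Gamma=\Gamma^-\times\Gamma^+$, with $\Gamma^\pm=\Gamma\cap T^\pm$.

Let $b$ be a critical value and let $\epsilon>0$ be small. The proof of \cite[Theorem 3.2]{Mi} gives a retraction
\begin{equation}\label{eq:retract}
N\cap\{b-\epsilon\le g\le b+\epsilon\}\longrightarrow\bigl(N\cap\{g=b-\epsilon\}\bigr)\cup\bigcup_a\mathbb{D}_a.
\end{equation}
Here $a$ runs through the critical points of value $b$, and $\mathbb{D}_a$ is the image under $\varphi$ of the disc $\{g\circ\varphi\ge b-\epsilon\}$ of $T^-$. This retraction preserves $\sigma$ if the charts at conjugate points are chosen conjugate. Indeed, it is composed of two maps. The first follows the gradient flow of a $W$-invariant modification of $g$. That flow commutes with all reflections, and so preserves the sign of every root. The second is given in the charts by $(v^-,v^+)\mapsto(v^-,rv^+)$, with $0\le r\le1$ depending on the point, and so preserves $\Gamma^-\times\Gamma^+$. In the same way, the gradient flow of $g$ retracts $M\cap\{b'\le g\le b''\}$ onto $M\cap\{g=b'\}$ whenever $[b',b'']$ contains no critical value.

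\subsection{~}\label{ss:extend}

Suppose moreover that all critical points of $g|_N$ lie in $\cH_{j+1}$. Let $c$ be a regular value of $g|_N$, and put $M_c=M\cap\{g=c\}$. Then \emph{every continuous map from $M_c$ to a nonempty path connected space extends to $M$}.

To see this, we extend the map to $M\cap\{g\ge c\}$ by crossing the critical values one at a time; the other half of $M$ is treated with $-g$. By \ref{ss:chart}, we only have to extend from $\partial\mathbb{D}_a\cap\sigma$ to $\mathbb{D}_a\cap\sigma$. These sets are empty if $a\notin\sigma$, since $\epsilon$ is small. If $a\in\sigma$, they are the traces on $\Gamma^-$ of a sphere and of a disc, and there are two cases.

If $\Gamma^-$ is a linear subspace, then $\Gamma^-\subset T_aN\cap X_a$, because no $\Gamma_i$ contains a line. Thus $\dim\Gamma^-\le m(a)-j\le1$ by \eqref{eq:tangent}. We have to extend the map to an isolated point, or to a segment from its two ends, and both are possible.

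Otherwise, choose $w\in\Gamma^-$ with $-w\notin\Gamma^-$. The segments joining the nonzero points of the convex cone $\Gamma^-$ to $w$ avoid $0$, and their radial projections contract $\partial\mathbb{D}_a\cap\sigma$. Any map defined on this contractible set extends to the cone over it, which is $\mathbb{D}_a\cap\sigma$.

It follows that \emph{if the components of $M$ are contractible, then so are those of $M_c$}. Indeed, a component $\Omega$ of the semialgebraic set $M_c$ is open, closed and path connected. The map $M_c\to\Omega$ which is the identity on $\Omega$ and constant elsewhere extends to $M$. So $\Omega$ is a retract of the component of $M$ which contains it.

\subsection{~}\label{ss:good}

Let $(g_1,\dots,g_k)$ be admissible, let $y=(1,y_2,\dots,y_k)$, and put
\[
N_j=\{g_1=1,\ g_2=y_2,\ \dots,\ g_j=y_j\}.
\]
We call these data \emph{good} if, for every $j<k$, the set $N_j$ is regular and $g_{j+1}|_{N_j}$ is a Morse function with $y_{j+1}$ as a regular value. Then $N_k$ is also regular. Any admissible sequence and any such $y$ can be approximated by good data: perturb $g_2,y_2,g_3,y_3,\dots$ in this order, using \ref{ss:generic} and the openness of admissibility.

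For good data, a critical point $a$ of $g_{j+1}|_{N_j}$ satisfies $dg(a)=0$ for some nonzero $g\in\langle g_1,\dots,g_{j+1}\rangle$. By admissibility $g\notin Z_{j+1}$, so that $a\in\cH_{j+1}$. Now $N_1\cap\sigma$ is empty or a spherical simplex. By \ref{ss:extend} and induction on $j$, \emph{the components of $N_k\cap\sigma$ are contractible for every face $\sigma$ of $C$}.

Finally, \emph{every component $\Omega$ of $N_k\cap C$ meets $\cH_k$}. Choose $a\in\Omega$ with $m(a)$ minimal, and let $\sigma$ be the face with $a\in\sigma^\circ$. The component of $N_k\cap\sigma$ through $a$ is contained in $\Omega$, hence in $\sigma^\circ$ by minimality. By \ref{ss:regular}, it is a compact manifold without boundary, of dimension $m(a)-k$. Being contractible, it is a point, and $m(a)=k$.

\section{Arbitrary level sets}\label{sec:all}

In this section we assume Proposition \ref{prop:adm}. The differential equation of \ref{ss:flow} is that of the frozen Calogero--Moser particles. For the classical types, Voit and Woerner \cite{VW} proved that its solutions enter the open chamber from any boundary point; we include a proof for all types.

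\subsection{~}\label{ss:flow}

Let $\delta$ be the product of the $\nu$ positive roots, and consider the vector field $\xi=\nabla\log\delta$ on $C^\circ$. If $f$ is a homogeneous invariant of degree $d$, then $(\nabla\delta,\nabla f)$ is anti-invariant, so $\xi f=(\nabla\delta,\nabla f)/\delta$ is an invariant polynomial of degree $d-2$. Thus $\xi$ is a locally nilpotent derivation of $\RR[f_1,\dots,f_n]$, and it preserves $\RR[f_1,\dots,f_k]$. Its exponential is a polynomial flow $\phi_s$ on $\RR^n$, and the first $k$ coordinates of $\phi_s(z)$ depend only on $s$ and on the first $k$ coordinates of $z$.

Let $v(s)$ be an integral curve of $\xi$ in $C^\circ$. We have
\[
\pi_n(v(s))=\phi_s(\pi_n(v(0)))\quad\text{and}\quad\|v(s)\|^2=\|v(0)\|^2+2\nu s.
\]
Fix a unit vector $w\in C^\circ$. By the inequality of arithmetic and geometric means,
\[
\|\xi(v)\|\ge(\xi(v),w)=\sum_{\alpha>0}\frac{\alpha(w)}{\alpha(v)}\ge\nu\left(\frac{\delta(w)}{\delta(v)}\right)^{1/\nu}.
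\]
Along the curve, we thus have
\begin{equation}\label{eq:delta}
\frac{d}{ds}\,\delta^{2/\nu}=\frac{2}{\nu}\,\delta^{2/\nu}\|\xi\|^2\ge\kappa,\quad\text{where}\quad\kappa=2\nu\,\delta(w)^{2/\nu}>0.
\end{equation}
So $v(s)$ stays in a compact subset of $C^\circ$ for bounded $s\ge0$, and it is defined for all $s\ge0$.

The map $\pi_n$ is proper and injective on $C$, hence a homeomorphism of $C$ onto a closed subset of $\RR^n$. For $s\ge0$, the map $\phi_s$ preserves $\pi_n(C^\circ)$, and therefore its closure $\pi_n(C)$. We obtain maps $\Phi_s=\pi_n^{-1}\circ\phi_s\circ\pi_n:C\to C$, continuous in $(s,v)$, with $\Phi_0$ the identity. By \eqref{eq:delta} and continuity, $\delta(\Phi_s(v))^{2/\nu}\ge\kappa s$ for all $v\in C$. Put
\[
\Psi_s=(1+2\nu s)^{-1/2}\,\Phi_s:\Sigma\cap C\to\Sigma\cap C.
\]
Then $\Psi_s$ sends each level set of $\pi_k$ into a level set of $\pi_k$, and its image lies in $C^\circ$ when $s>0$.

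\subsection{~}\label{ss:approx}

Let $M$ be a nonempty level set of $\pi_k$ in $C$. If $f_1=0$ on $M$, then $M=\{0\}$ and there is nothing to prove. By homogeneity, we may thus assume that $M\subset\Sigma$. Let $(g_1,\dots,g_k)$ be the basis given by Proposition \ref{prop:adm}, and complete it to a basis $(g_1,\dots,g_n)$ of $\cF$. Then $M=C\cap\{g_i=y_i,\ i\le k\}$ for some $y$ with $y_1=1$.

Fix $\eta>0$. A compact semialgebraic set is triangulable, hence a neighbourhood retract. So there are an open neighbourhood $U$ of $M$ in $V$ and a retraction $\rho:U\to M$ with $\|\rho(v)-v\|<\eta$ on $U$. We have
\[
\Psi_s(M)\subset C\cap\{g_i=y_i(s),\ i\le k\},\quad\text{where}\quad y(s)\to y\text{ as }s\to0.
\]
By compactness, we can fix $s>0$ so small that $U$ contains this level set, as well as the segments $[v,\Psi_s(v)]$ for $v\in M$.

By \ref{ss:good}, there are good data $(g'_1,\dots,g'_k)$, $y'$ arbitrarily close to $(g_1,\dots,g_k)$, $y(s)$. Put $M'=C\cap\{g'_i=y'_i,\ i\le k\}$. For $v\in M$, define $h(v)\in C^\circ$ by the equations
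\[
g'_i(h(v))=y'_i\quad(i\le k),\qquad g_i(h(v))=g_i(\Psi_s(v))\quad(i>k).
\]
This is a linear system in $\pi_n(h(v))$, whose solution is uniformly close to $\pi_n(\Psi_s(v))$. Since $\pi_n(\Psi_s(M))$ is a compact subset of the open set $\pi_n(C^\circ)$, we get a continuous map $h:M\to M'$, uniformly close to $\Psi_s$. If the approximation is close enough, then $U$ contains $M'$ and all the segments $[v,h(v)]$.

\subsection{~}

The formula $\rho((1-r)v+rh(v))$, for $0\le r\le1$, gives a homotopy from the identity of $M$ to $\rho\circ h$. Let $\Omega$ be a component of $M$, and let $\Omega'$ be the component of $M'$ which contains $h(\Omega)$. Then $\rho(\Omega')\subset\Omega$, and the identity of $\Omega$ is homotopic to a map which factors through $\Omega'$. By \ref{ss:good}, $\Omega'$ is contractible, and hence so is $\Omega$.

By \ref{ss:good} again, $\Omega'$ contains a point $a$ of $\cH_k$. Since $\rho(a)\in\Omega$, the distance between $\Omega$ and $\cH_k$ is less than $\eta$. As $\eta$ is arbitrary, $\Omega$ is compact and $\cH_k$ is closed, $\Omega$ meets $\cH_k$. This proves Theorem \ref{thm:main}.

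\subsection{~}

Let $Y=\pi_k^{-1}(B)$. Applying the theorem in a chamber which contains a given point of $Y$, we see that this point lies in a connected subset of $Y$ which meets $\cH_k$. This is the first assertion of Corollary \ref{cor:main}.

Suppose that $B$ is closed and semialgebraic. The map $\pi_k:C\to\RR^k$ is proper, and its fibres have no cohomology in positive degrees. Let $\mathcal{L}$ be the direct image of the constant sheaf $\ZZ$ under this map. Since $Y/W\simeq Y\cap C$, proper base change gives
\[
H^i(Y/W,\ZZ)=H^i(B,\mathcal{L})\quad\text{and}\quad H^i(\RR^k,\mathcal{L})=H^i(C,\ZZ).
\]
The last group vanishes for $i>0$. So $H^i(B,\mathcal{L})$ embeds in $H^{i+1}(\RR^k,\mathcal{L}')$, where $\mathcal{L}'$ is the extension by zero of the restriction of $\mathcal{L}$ to $\RR^k\setminus B$. This group is zero for $i\ge k$, because sheaves on $\RR^k$ have no cohomology in degrees greater than $k$.

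\section{The cases $A_n$, $B_n$ and $D_n$}\label{sec:classical}

We now prove Proposition \ref{prop:adm}. References for this section: \cite[Chap. VI, \S 4]{Bo} and \cite[\S 2]{FRS}.

\subsection{~}\label{ss:rolle}

Suppose that we are given a linear map $g\mapsto\psi_g$ from $\cF$ to $\RR[u]$ with the following property: if $a\in\Sigma$ and $dg(a)=0$, then $\psi_g$ takes the same value at $m(a)$ distinct points of $[-1,1]$. If $m(a)\ge j+1$, Rolle's theorem shows that each of the derivatives $\psi_g',\dots,\psi_g^{(j)}$ has a zero in $[-1,1]$. This is a closed condition on $g$, so it holds for all $g\in Z_j$. Therefore
\[
1\le\deg\psi_g\le j\quad\Longrightarrow\quad g\notin Z_j.
\]

\subsection{~}

In type $A_n$, take $V=\{x\in\RR^{n+1}:\sum x_r=0\}$ and $f_i=\sum x_r^{i+1}$. For $g=\sum\gamma_if_i$, put $\psi_g=\sum(i+1)\gamma_iu^i$. If $dg(a)=0$, then $\psi_g(a_r)$ is independent of $r$, and $a$ has $m(a)+1$ distinct coordinates. So \ref{ss:rolle} applies, and $(f_1,\dots,f_k)$ is admissible.

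\subsection{~}

In types $B_n$ and $D_n$, with $n\ge4$ in the second case, take $V=\RR^n$, $p_i=\sum x_r^{2i}$ and $e=x_1\cdots x_n$. We let $\cF$ be spanned by $p_1,\dots,p_n$ in type $B_n$, and by $p_1,\dots,p_{n-1},e$ in type $D_n$. For $g=\sum\gamma_ip_i+\gamma e$ in $\cF$, put $\psi_g=\sum2i\gamma_iu^i$. Then
\[
x_r\frac{\partial g}{\partial x_r}=\psi_g(x_r^2)+\gamma e.
\]
If $dg(a)=0$, then $\psi_g(a_r^2)$ is independent of $r$. Since the hyperplanes $x_r=\pm x_{r'}$ are mirrors, the $a_r^2$ take at least $m(a)$ distinct values. So \ref{ss:rolle} applies again. In type $B_n$, it shows that $(p_1,\dots,p_k)$ is admissible.

In type $D_n$, the list of degrees shows that
\[
\RR[f_1,\dots,f_k]=\RR[p_1,\dots,p_{k-1},\beta p_k+\gamma e]\quad\text{with}\quad(\beta,\gamma)\ne(0,0).
\]
Here $\gamma=0$ if $2k<n$, $\beta=0$ if $2k>n$, and $(\beta,\gamma)$ depends on the original choice of basic invariants if $2k=n$. We may take these generators, ordered by degree, as the first $k$ basic invariants, and choose the others in $\cF$. By \ref{ss:rolle}, the sequence $(p_1,\dots,p_{k-1},\beta p_k+\gamma e)$ is admissible whenever $\beta\ne0$. For $\beta=0$ it is thus a limit of admissible sequences.

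\section{The cases $H_3$, $F_4$ and $H_4$}\label{sec:small}

References: \cite[Chap. V, \S 6]{Bo} and \cite[Appendix C]{OT}. The computation of $J_4$ below is a special case of the results of Orlik, Solomon and Terao \cite{OST}.

\subsection{~}

By \ref{ss:translate}(a), $K_a=0$ when $a$ lies on no mirror, so that $Z_{n-1}=\{0\}$. This settles the case of $H_3$. For $F_4$ and $H_4$, the sequence $(f_1,\dots,f_k)$ is admissible as soon as $\langle f_1,f_2\rangle\cap Z_2=\{0\}$, which we now prove.

\subsection{~}

Fix a mirror $H$. For $1\le i\le4$, let $J_i$ be the Jacobian of the restrictions to $H$ of the three invariants $f_l$ with $l\ne i$. By \ref{ss:translate}(a), $J_i$ vanishes on the planes cut out on $H$ by the other mirrors. It is therefore divisible by the product $Q$ of the equations of these planes.

These planes correspond to the parabolic subgroups of rank $2$ which contain the reflection in $H$. In $F_4$, there are $6$, $4$ and $3$ such subgroups of types $A_1^2$, $A_2$ and $B_2$. In $H_4$, there are $15$, $10$ and $6$ of types $A_1^2$, $A_2$ and $I_2(5)$. Thus
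\[
\deg Q=13=1+5+7\quad\text{or}\quad\deg Q=31=1+11+19,
\]
and $J_4$ is a constant multiple of $Q$.

This constant is not zero. Indeed, let $w\in V_\CC$ be an eigenvector of a Coxeter element for the eigenvalue $e^{2\pi i/d_4}$. It lies on no mirror, and $f_1,f_2,f_3$ vanish at $w$ because their degrees are not divisible by $d_4$; so $f_4(w)\ne0$. Every common zero of $f_1,f_2,f_3$ has the same invariants as some multiple of $w$, and is conjugate to it. Hence $0$ is their only common zero in $H_\CC$. Their restrictions to $H$ are therefore algebraically independent, and $J_4\ne0$.

\subsection{~}

Suppose that $H$ is the only mirror through $a\in\Sigma$. By \ref{ss:translate}(a) and Cramer's rule, $K_a$ is the line spanned by
\[
\sum_{i=1}^4(-1)^i\,\frac{J_i}{J_4}(a)\,f_i.
\]
The $J_i/J_4$ are polynomials, so they are bounded on $\Sigma\cap H$. As there are finitely many mirrors, there is a constant $b$ such that every element $\sum\gamma_if_i$ of $Z_2$ satisfies $|\gamma_i|\le b|\gamma_4|$ for all $i$. In particular, $\langle f_1,f_2\rangle\cap Z_2=\{0\}$.

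\section{The cases $E_6$, $E_7$ and $E_8$}\label{sec:E}

References: \cite{Br} and \cite[\S\S 6.5, 8.7]{Sl}; explicit equations are given in \cite{KM,Sh}.

\subsection{~}\label{ss:brieskorn}

We use the following theorem of Brieskorn and Slodowy. Let $R$ be an irreducible root system of type $A$, $D$ or $E$ in $V$, with Weyl group $W$. Then the base of the $\CC^\times$-equivariant semiuniversal deformation of the rational double point of type $R$ is isomorphic to $V_\CC/W$, compatibly with the gradings. The singular points of the fibre over the image of $a\in V_\CC$ correspond to the irreducible components of $R_a=\{\alpha\in R:\alpha(a)=0\}$, and they are rational double points of the same types.

The Tjurina number of a rational double point is the rank of its type. The sum of the Tjurina numbers of the fibre over $a$ is thus the rank of $R_a$. In particular, this sum is strictly smaller for every other fibre than for the central one.

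\subsection{~}

In type $E_n$, the deformation is the family of surfaces $z^2=P(x,t)$, where
\[
P=P_0+c_1\mu_n+c_2\mu_{n-1}+\cdots+c_n\mu_1
\]
and $P_0$ and the monomials $\mu_i$ are as follows.
\[
\begin{array}{|c|c|c|l|}
\hline
W & P_0 & \text{weights of }t,x & \mu_1,\dots,\mu_n\\
\hline\hline
E_6 & x^3+t^4 & 3,\ 4 & 1,\ t,\ x,\ t^2,\ xt,\ xt^2\\ \hline
E_7 & x^3+xt^3 & 4,\ 6 & 1,\ t,\ x,\ t^2,\ xt,\ t^3,\ t^4\\ \hline
E_8 & x^3+t^5 & 6,\ 10 & 1,\ t,\ x,\ t^2,\ xt,\ t^3,\ xt^2,\ xt^3\\ \hline
\end{array}
\]
By \ref{ss:brieskorn}, the coefficients $c_1,\dots,c_n$ are basic invariants of $W$ on $V_\CC$, of degrees $d_1<\cdots<d_n$. In particular, $c_1$ is a nonzero multiple of $f_1$ and does not vanish on $\Sigma$.

Write $P_a$ for the polynomial with coefficients $c_i(a)$, and put
\[
\cA_a=\CC[x,t]/(\partial_xP_a,\partial_tP_a).
\]
The $\mu_i$ form a basis of $\cA_0$. So $(\partial_xP,\partial_tP,c_1,\dots,c_n)$ is a regular sequence in the graded ring $\CC[x,t,c]$, and $\CC[x,t,c]/(\partial_xP,\partial_tP)$ is a free $\CC[c]$-module with basis $(\mu_i)$. The $\mu_i$ therefore form a basis of every $\cA_a$, with structure constants which depend continuously on $a$. By \ref{ss:brieskorn}, for $a\in V$ the Tjurina algebra $\cA_a/P_a\cA_a$ has dimension $n-m(a)$. We write $L_d$ for the complex span of $\mu_1,\dots,\mu_d$.

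\subsection{~}\label{ss:tjurina}

For $a,v\in V$, put $\dot P_a(v)=\sum_i dc_i(a)(v)\,\mu_{n+1-i}\in\cA_a$. This is the part of the translate $P_{a+v}$ which is linear in $v$. We claim that \emph{the $\dot P_a(v)$, for $v\in X_a$, span the ideal $P_a\cA_a$ over $\CC$}. By \ref{ss:translate}(a), they span a space of dimension $m(a)$, which is also the dimension of this ideal. It thus suffices to show that they belong to it.

Let $\zeta$ be a singular point of the surface $z^2=P_a$, and let $T_\zeta$ be its local Tjurina algebra. Near $\zeta$, the family $z^2=P_{a+v}$ is induced from the semiuniversal deformation of this singularity by a map germ $\theta_\zeta:(V_\CC,0)\to(T_\zeta,0)$. The differential of $\theta_\zeta$ is the Kodaira--Spencer map, which sends $v$ to the class of $\dot P_a(v)$.

For small $v\in X_a$ we have $R_{a+v}=R_a$, so the fibres over $a+v$ and $a$ have the same total Tjurina number. The singular points of the first fibre lie near those of the second, since the relative singular locus is finite over the base. By the last sentence of \ref{ss:brieskorn}, the points near $\zeta$ contribute at most $\dim T_\zeta$, and they contribute strictly less if $\theta_\zeta(v)\ne0$. Hence every $\theta_\zeta$ vanishes on $X_a$ near $0$. Differentiating, we find that $\dot P_a(v)$ is zero in $\prod_\zeta T_\zeta=\cA_a/P_a\cA_a$ for all $v\in X_a$.

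\subsection{~}\label{ss:interpolation}

Let $a\in\Sigma$. We claim that \emph{if $I$ is an ideal of $\cA_a$ of codimension $\ell\le n-3$, then $L_{\ell+1}+I=\cA_a$}. We have $\partial_xP_a=3x^2+p(t)$ for some polynomial $p$. Thus $\cA_a/I=\cB/I'$, where $I'$ is an ideal of codimension $\ell$ in
\[
\cB=\CC[x,t]/(3x^2+p(t)).
\]

In type $E_6$, we have $\ell\le3$. The standard monomials for the lexicographic order with $x>t$ give a basis of $\cB/I'$ which is closed under division and does not contain $x^2$. This basis is one of
\[
\emptyset,\quad\{1\},\quad\{1,t\},\quad\{1,x\},\quad\{1,t,x\},\quad\{1,t,t^2\},
\]
and in each case it lies in $L_{\ell+1}$.

In types $E_7$ and $E_8$, the polynomial $p$ has degree exactly $3$: its leading coefficient is $1$ in the first case, and $c_1(a)\ne0$ in the second. Give the basis elements $t^i$ and $xt^i$ of $\cB$ the orders $2i$ and $2i+3$. Each element of the semigroup $\Lambda=\{0,2,3,4,\dots\}$ occurs exactly once. Define the order of a nonzero element of $\cB$ as the largest order of a basis element occurring in it. Since $x^2=-p(t)/3$ has order $6$, the order is additive on products; it is the pole order at infinity on the cubic curve $3x^2+p(t)=0$.

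Let $\Lambda'\subset\Lambda$ be the set of orders which are not attained by an element of $I'$. The basis elements whose orders lie in $\Lambda'$ give a basis of $\cB/I'$, so $|\Lambda'|=\ell$. As $I'$ is an ideal, if $r\in\Lambda'$ and $r=r'+r''$ with $r',r''\in\Lambda$, then $r'\in\Lambda'$. If $r\in\Lambda'$ and $r\ge2$, then $\Lambda'$ thus contains $0$, $r$, and all integers from $2$ to $r-2$. Hence $r-1\le\ell$. So $\cB/I'$ is spanned by the basis elements of order at most $\ell+1$. Since $\ell+1\le6$, these are the first $\ell+1$ terms of the list $1,t,x,t^2,xt,t^3$, that is, $\mu_1,\dots,\mu_{\ell+1}$.

\subsection{~}

Write each $g\in\cF$ as a polynomial in $c_1,\dots,c_n$. For $a\in\Sigma$, define a linear form $\omega_{g,a}$ and a symmetric bilinear form $\beta_{g,a}$ on $\cA_a$ by
\[
\omega_{g,a}(\mu_{n+1-i})=\frac{\partial g}{\partial c_i}(c(a))\quad\text{and}\quad\beta_{g,a}(u,u')=\omega_{g,a}(uu').
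\]
By the chain rule, $\omega_{g,a}(\dot P_a(v))=dg(a)(v)$. If $dg(a)=0$, then $\omega_{g,a}$ vanishes on the ideal $P_a\cA_a$ by \ref{ss:tjurina}, so $\beta_{g,a}$ has rank at most $n-m(a)$.

Let $2\le j\le n-1$ and $g\in Z_j$. The matrix of $\beta_{g,a}$ in the basis $(\mu_i)$ is continuous in $(g,a)$, and $\Sigma$ is compact. Passing to the limit, we find a point $a\in\Sigma$ at which $\beta_{g,a}$ has rank $\ell\le n-j-1\le n-3$. The radical $I$ of this form is an ideal of codimension $\ell$, on which $\omega_{g,a}$ vanishes. By \ref{ss:interpolation}, $L_{n-j}+I=\cA_a$.

Suppose that $g$ is also a nonzero element of $\langle f_1,\dots,f_j\rangle$. Since the degrees are distinct, there is an index $i\le j$ such that $g$ is the sum of a nonzero multiple of $c_i$ and of a polynomial in $c_1,\dots,c_{i-1}$. Then $\omega_{g,a}$ is nonzero and vanishes on $L_{n-j}$. This is impossible, because it also vanishes on $I$. Hence $\langle f_1,\dots,f_j\rangle\cap Z_j=\{0\}$, and $(f_1,\dots,f_k)$ is admissible. This completes the proof of Proposition \ref{prop:adm}.

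\end{document}
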